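# Ties and pivots in Gaussian elimination on random matrices with independent entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian elimination with partial pivoting orders the rows of an $n\times n$ matrix, and so assigns a permutation to it. For i.i.d. entries with a density, this permutation is known to be uniform. For discrete entries it need not be, since ties are broken by position. Gunawan, Peca-Medlin and Zhong conjectured that its diagram still converges to Lebesgue measure, both for i.i.d. and for Wigner matrices. We prove the i.i.d. case for all nondegenerate real entries, and for complex entries compared by modulus, with no moment assumption. Our main result is stronger: the permutation can be coupled with a uniform one so that the two differ in only $O(\log^3 n)$ places. We also obtain Poisson–Dirichlet long cycles and Tracy–Widom fluctuations for the longest increasing subsequence. The Wigner case is not settled here.

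## 1. Introduction

Let $A$ be a real or complex $n\times n$ matrix, $n\ge2$. Gaussian elimination with partial pivoting (GEPP) runs in steps $k=1,\dots,n-1$. At step $k$ it inspects the current entries of column $k$ in positions $k,\dots,n$, which we call the *reduced entries*. Let $i_k$ be the first position at which their modulus is largest. The rows in positions $k$ and $i_k$ are exchanged. The row now in position $k$ is the $k$th *pivot row*, and its reduced entry is the *pivot*. Multiples of this row are subtracted from the rows below it to clear column $k$, unless the pivot is zero, in which case nothing is subtracted. We say that there is a *tie* at step $k$ if the largest modulus is attained more than once.

The exchanges compose to the permutation
$$
\pi_n=(n-1\;\, i_{n-1})\cdots(2\;\, i_2)(1\;\, i_1),
$$
which sends the original position of each row to its final position. Its diagram is the measure
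$$
\mu_{\pi_n}=\frac1n\sum_{j=1}^n\delta_{(j/n,\;\pi_n(j)/n)} .
$$

Peca-Medlin [10] showed that $\pi_n$ is uniform if the columns of $A$ are independent and each has i.i.d. entries with a density. Gunawan, Peca-Medlin and Zhong [5] showed that uniformity fails for every $n\ge2$ for Bernoulli matrices, the GOE and the GUE. On the basis of simulations, they proposed the following.

**Conjecture** ([5, Conjecture 1]). *For a Wigner matrix or an i.i.d. matrix with a fixed nondegenerate entry distribution, $\mu_{\pi_n}$ converges weakly, in probability, to Lebesgue measure on $[0,1]^2$.*

### 1.1. Main results

Let $0<p\le1$. Call a complex random variable *$p$-spread* if it differs from an independent copy of itself with probability at least $p$. Call a random vector $p$-spread if its coordinates are independent and each is $p$-spread. Throughout the paper we assume:

> The rows of $A$ are independent copies of a $p$-spread vector in $\mathbb C^n$.

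Every i.i.d. matrix with a fixed nondegenerate entry law satisfies this for some fixed $p>0$. We allow the laws to vary from column to column and to depend on $n$. Logarithms are natural.

**Theorem 1.** *There is an absolute constant $C$ such that $\pi_n$ can be coupled with a uniform permutation $\sigma_n$ of $[n]$ so that*
$$
\mathbf P\big[\#\{j:\pi_n(j)\ne\sigma_n(j)\}>Cp^{-2}\log^3n\big]\le n^{-2}.
$$

The reason is that ties are confined to the very beginning of the elimination. Put
$$
m=\lceil 2\cdot10^5\,p^{-2}\log^2 n\rceil. \tag{1}
$$

**Theorem 2.** *Suppose that $m\le n/4$. With probability at least $1-3n^{-3}$, the pivots at steps $1,\dots,n-1$ are nonzero and there is no tie after step $m$.*

Our limit theorems follow. Part (i) contains the i.i.d. case of the conjecture. It also covers sparse Bernoulli matrices whose density is much larger than $n^{-1/2}\log^{3/2}n$.

**Theorem 3.** *Let $n\to\infty$, and suppose that $p^{-2}\log^3n=o(n)$.*

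1. *The diagram $\mu_{\pi_n}$ converges weakly, in probability, to Lebesgue measure on $[0,1]^2$.*
2. *The cycle lengths of $\pi_n$, arranged in decreasing order and divided by $n$, converge in law to the Poisson–Dirichlet distribution with parameter $1$.*
3. *Suppose further that $p^{-2}\log^3n=o(n^{1/6})$. If $\ell_n$ is the length of the longest increasing subsequence of $\pi_n$, then $(\ell_n-2\sqrt n)/n^{1/6}$ converges in law to the GUE Tracy–Widom distribution.*

The bound in Theorem 1 is optimal up to the power of the logarithm.

**Proposition 4.** *Let the entries of $A$ be i.i.d. with a fixed nondegenerate law of finite support. There is $c>0$ such that, under any coupling with a uniform $\sigma_n$, the permutations $\pi_n$ and $\sigma_n$ differ in at least $c\log n$ places with probability tending to one.*

**Remark 5.** Two parts of the conjecture are not covered. Our proof uses the independence of the rows, so it says nothing about Wigner matrices. Also, [5] allows complex entries to be compared in other norms, such as $|\mathrm{Re}\,z|+|\mathrm{Im}\,z|$. We treat only the modulus. For real matrices this is no restriction.

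### 1.2. Existing literature

The closest earlier works are [10] and [5]. The first gives exact uniformity for entries with a density. For Bernoulli matrices, the second computes first-pivot probabilities and gives numerical evidence for the conjecture. We know of no previous limit theorem for $\pi_n$ with discrete i.i.d. entries. Most other work on GEPP for random matrices concerns the growth factor; see Trefethen and Schreiber [13] and Huang and Tikhomirov [6].

A tie is an exact coincidence between the moduli of two minors of $A$. It therefore resembles singularity of a discrete random matrix, for which Kahn, Komlós and Szemerédi [8] proved the first exponential bound. They compared each row with a "lazy" random vector, and Bourgain, Vu and Wood [2] extended this to general discrete laws. Such bounds are too weak for our purpose, because the rows of our minors are selected by the algorithm from as many as $\binom nk$ possibilities.

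Much smaller probabilities are available for large corank. Rudelson [12] bounded the probability of corank $r$ by $e^{-crn}$ for subgaussian entries and $r\le c\sqrt n$. Hunter, Kwan, Sauermann and Sawhney [7] proved such a bound in the full range of $r$, using a higher-dimensional comparison with lazy vectors. The two estimates in our Appendix follow the method of [8] and [7], and we claim no novelty for that method. We prove them in full because we need arbitrary complex laws and explicit dependence on $p$. Our contribution is the reduction of ties to these estimates by replicating a column, and the passage from there to the coupling.

## 2. Preliminaries

### 2.1. Growing and repairing uniform permutations

We first recall the insertion step of the Chinese restaurant process [11, Section 3.1]. Let $g$ be a uniform permutation of a finite set $O$, extended to fix a new element $s$. Let $U$ be independent of $g$ and uniform on $O\cup\{s\}$. Then $g\circ(s\;U)$ is a uniform permutation of $O\cup\{s\}$, since $(g,U)\mapsto g\circ(s\;U)$ is a bijection. Repeating this step gives the following.

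**Lemma 6.** *Let $L$ be uniform among the bijections between two finite sets that take prescribed values at $t$ given points. Composing $L$ with at most $t$ random transpositions yields a bijection that is uniform among all bijections.*

We also need bijections with one-sided restrictions. Their sequential construction is classical; see [4]. Consider $N$ items and a set of $N$ integer labels, and give each item $c$ a threshold $h(c)$. A bijection $L$ from items to labels is *admissible* if $L(c)>h(c)$ for all $c$. Let $f(c)$ be the number of labels that are at most $h(c)$.

**Lemma 7.** *Suppose that a fraction $W>0$ of all bijections are admissible. Then*
$$
\sum_c f(c)\le N\log(1/W).
$$
*Moreover, a uniform admissible bijection can be obtained from a uniform bijection by a random number $D$ of transpositions, where $\mathbf E e^{D}\le W^{-2}$.*

*Proof.* List the items as $c_1,\dots,c_N$ in decreasing order of threshold. Suppose that $c_1,\dots,c_{j-1}$ have received allowed labels. None of these labels is forbidden to $c_j$, so exactly $N-j+1-f(c_j)$ allowed labels remain for it. Hence
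$$
W=\prod_{j=1}^N(1-q_j),\qquad q_j=\frac{f(c_j)}{N-j+1},
$$
and successive uniform choices produce a uniform admissible bijection. We get $\sum_jq_j\le\log(1/W)$, which implies the first claim.

Now start from a uniform bijection and treat $c_1,c_2,\dots$ in turn. If $c_j$ holds a forbidden label, exchange it with the label of an item chosen uniformly from those $c_l$, $l>j$, whose label is allowed for $c_j$.

The first $j$ stages are symmetric in $c_{j+1},\dots,c_N$. So, given the labels of $c_1,\dots,c_j$ and the stages at which exchanges occurred, the other labels remain uniformly assigned. It follows that $c_j$ receives a uniform allowed label, and that the exchanges occur independently with probabilities $q_j$. Their number $D$ satisfies
$$
\mathbf Ee^D=\prod_j\big(1+(e-1)q_j\big)\le e^{2\sum_jq_j}\le W^{-2}.\qquad\square
$$

### 2.2. Reduced entries

Write $x\cdot u=\sum_jx_ju_j$, without complex conjugation. Suppose that the first $k-1$ pivots are nonzero, and let $P$ be the set of original indices of their rows. The submatrix $B=A[P,[k-1]]$ is then invertible. Put
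$$
b=A[P,k],\qquad u(B,b)=(-B^{-1}b,\,1)\in\mathbb C^k. \tag{2}
$$
If $x$ consists of the first $k$ original entries of a row outside $P$, its reduced entry at step $k$ is $x\cdot u(B,b)$. Indeed, both are linear functions of $x$ that vanish on the pivot rows and give $x_k$ the coefficient $1$.

### 2.3. Lazy vectors

Let $X$ be a $p$-spread vector in $\mathbb C^N$, and let $X'$ be an independent copy. Independently of these, let $\eta_1,\dots,\eta_N$ be independent, equal to each of $\pm1$ with probability $\kappa/2$, and equal to $0$ otherwise. The *$\kappa$-lazy companion* of $X$ is the vector $Y^\kappa$ with coordinates
$$
Y^\kappa_j=\eta_j(X_j-X_j').
$$
We abbreviate $Y=Y^{1/32}$ and call it simply the lazy companion. The next two results are proved in the Appendix.

**Lemma 8.** *Let $0<\kappa\le1/16$, and let $v_1,\dots,v_N$ span $\mathbb C^r$. For every $t\in\mathbb C^r$,*
$$
\mathbf P\Big[\sum_jX_jv_j=t\Big]\le e^{-pr/10}\,\mathbf P\Big[\sum_jY^\kappa_jv_j=0\Big].
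$$

**Proposition 9.** *Let $N=d+r$ with $d\ge2$ and $r\ge1$. Call a $d$-dimensional subspace $V\subset\mathbb C^N$ rich if $\mathbf P[Y\in V]\ge2e^{-pd/64}$. The probability that $d$ independent copies of $X$ form a basis of a rich subspace is at most*
$$
2^d\big(2e^{-pr/10}\big)^{\lfloor d/2\rfloor}.
$$

## 3. The end of ties

### 3.1. Outline

This subsection only describes the plan. The pivot block $B$ is selected by the algorithm, and we know little about its law. The next column $b$, however, is independent of that selection. We therefore call $B$ exceptional if it makes coincidences likely on average over $b$.

If $B$ is exceptional, then appending $r$ independent copies of $b$ has a reasonable chance of producing a rich row space. Proposition 9 makes this so unlikely, for $r$ of order $p^{-1}\log n$, that we can rule out all possible pivot blocks at once. No further analysis of the selection rule is needed.

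### 3.2. Exceptional blocks

We first pass from points to circles, using the decoupling inequality familiar from [3].

**Lemma 10.** *Let $X$ be $p$-spread in $\mathbb C^k$, with lazy companion $Y$. For all $u\in\mathbb C^k$ and $t\ge0$,*
$$
\mathbf P\big[|X\cdot u|=t\big]^2\le3\,\mathbf P[Y\cdot u=0].
$$

*Proof.* For $J\subseteq[k]$, write $S_J=\sum_{j\in J}X_ju_j$, and let $a_J=\sup_z\mathbf P[S_J=z]$. Let $S_J'$ be an independent copy of $S_J$. By the Cauchy–Schwarz inequality,
$$
\mathbf P\big[|X\cdot u|=t\big]^2\le
\mathbf P\big[|S_J+S_{J^c}|=t=|S_J'+S_{J^c}|\big]\le a_J+2a_{J^c}.
$$
The last inequality holds because $\mathbf P[S_J=S_J']\le a_J$, and because two circles with different centres meet in at most two points.

Lemma 8 with $r=1$ gives $a_J\le\mathbf P[\sum_{j\in J}Y^{1/16}_ju_j=0]$. This is also true, trivially, if $u$ vanishes on $J$. Now average over a uniform subset $J$. Keeping each coordinate of $Y^{1/16}$ with probability $1/2$ produces $Y$, so the averages of $a_J$ and $a_{J^c}$ are both at most $\mathbf P[Y\cdot u=0]$. $\square$

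Let $d<n$. Let $b\in\mathbb C^d$ have i.i.d. coordinates, distributed as the entries of column $d+1$ of $A$. Independently of $b$, let $Y$ be the lazy companion of the first $d+1$ coordinates of a row. For a fixed invertible $d\times d$ matrix $B$, define
$$
\rho(B)=\mathbf P\big[Y\cdot u(B,b)=0\big].
$$
Call $B$ *exceptional* if it is invertible and $\rho(B)>n^{-12}$.

**Lemma 11.** *With probability at least $1-n^{-3}$, no submatrix $A[P,[d]]$ with $m\le d=|P|<n$ is exceptional.*

*Proof.* Fix $d$ and $P$, and put $B=A[P,[d]]$. Let $r=\lceil200p^{-1}\log n\rceil$, so that $r\le202p^{-1}\log n$. By (1),
$$
e^{-pr/10}\le n^{-20},\qquad 4n^{12r}\le e^{pd/64}. \tag{3}
$$

Append to $B$ columns $b_1,\dots,b_r$ that are independent copies of $b$, independent also of $B$. The rows of the resulting matrix are independent copies of a $p$-spread vector in $\mathbb C^{d+r}$. Write an independent lazy companion of this vector as $\widetilde Y=(y,z_1,\dots,z_r)$, with $y\in\mathbb C^d$.

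If $B$ is invertible, the rows form a basis of their span $V$. Furthermore, $\widetilde Y\in V$ exactly when
$$
z_l=y\cdot B^{-1}b_l\qquad\text{for all }l\in[r].
$$
Given $B$ and $y$, these $r$ events are independent and have a common probability, whose average over $y$ is $\rho(B)$. Write $q(V)$ for the probability that $\widetilde Y\in V$ when $V$ is held fixed. Jensen's inequality gives
$$
\mathbf E[q(V)\mid B]\ge\rho(B)^r .
$$

Suppose that $B$ is exceptional. Since $q(V)\le1$, we have $q(V)\ge n^{-12r}/2$ with conditional probability at least $n^{-12r}/2$. By (3), such a $V$ is rich. Proposition 9 now yields
$$
\mathbf P[B\text{ is exceptional}]\le2n^{12r}\cdot2^d\big(2n^{-20}\big)^{\lfloor d/2\rfloor}\le8^dn^{-6d}\le n^{-3d}.
$$
Here we used $2n^{12r}\le2^d$, which follows from (3), and $\lfloor d/2\rfloor\ge d/3$. There are at most $n^d$ choices of $P$, and $\sum_{d\ge m}n^{-2d}\le n^{-3}$. $\square$

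*Proof of Theorem 2.* Call step $k\le n-1$ *bad* if either $k\le m$ and its pivot is zero, or $k>m$ and it has a tie. At least two rows remain at each step, so a zero pivot always entails a tie. It is therefore enough to bound the probability that a bad step exists. All pivots before the first bad step are nonzero.

*Step 1 (Early steps).* Let $k\le m$. Condition on the first $k-1$ columns, which determine $P$, and on $A[P,k]$. A zero pivot requires each of the other $n-k+1\ge n/2$ entries of column $k$ to take a prescribed value. Every atom of a $p$-spread variable has mass at most $\sqrt{1-p}\le e^{-p/2}$. Hence the first bad step is among the first $m$ with probability at most $me^{-pn/4}$. Since $n\ge4m$, this is at most $n^{-3}$.

*Step 2 (Late steps).* Fix $k>m$ and two row indices $j\ne j'$. Let $A'$ be the matrix obtained from $A$ by replacing rows $j$ and $j'$ by zero. Run $k-1$ steps of GEPP on $A'$. If their pivots are nonzero, let $P'$ be the set of pivot rows, and put $B'=A[P',[k-1]]$ and $b'=A[P',k]$.

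Suppose that $k$ is the first bad step for $A$, and that rows $j$ and $j'$ tie there. Neither row has been chosen earlier, and all earlier pivots are nonzero. By induction on the steps, $A$ and $A'$ undergo the same first $k-1$ exchanges. Thus $P'=P$, and (2) gives
$$
|x\cdot u(B',b')|=|x'\cdot u(B',b')|, \tag{4}
$$
where $x$ and $x'$ consist of the first $k$ entries of rows $j$ and $j'$.

The pair $(P',B')$ is determined by the first $k-1$ columns of $A'$. Given these columns, the vectors $b'$, $x$ and $x'$ are independent and have their original laws. Apply Lemma 10 to $x$, with $b'$ and $x'$ fixed, and then use Jensen's inequality. The conditional probability of (4) is at most $\sqrt{3\rho(B')}$. If $B'$ is not exceptional, this is at most $\sqrt3\,n^{-6}$.

There are at most $n^3/2$ choices of $k$ and $\{j,j'\}$. So the probability that the first bad step comes after step $m$, with a pivot block that is not exceptional, is at most $n^{-3}$. Exceptional blocks contribute at most $n^{-3}$ by Lemma 11. Adding the three bounds proves the theorem. $\square$

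## 4. The coupling

Ties make the order of the pivot rows depend on their original positions. To isolate this dependence, we separate the contents of the rows from their positions.

Let $Z=(Z_c)$ be $n$ independent rows with the law of a row of $A$, indexed by a set of $n$ *items*. Let $L$ be an independent uniform bijection from the items to the *labels* $[n]$. We realize $A$ by placing $Z_c$ in position $L(c)$. Assume that $m\le n/4$.

Let $c_k$ be the item chosen at step $k$. Let $T_k$ be the set of remaining items whose reduced entries have largest modulus at that step. The set $T_k$ depends only on $Z$ and $c_1,\dots,c_{k-1}$.

The *record* consists of the items $L^{-1}(1),\dots,L^{-1}(m)$, the items $c_1,\dots,c_m$, and the labels $L(c_1),\dots,L(c_m)$. Call the items in the record, and their labels, *special*. Call all other items and labels *ordinary*. There are $N\ge n-2m$ ordinary items. Let $\mathcal F$ be the $\sigma$-field generated by $Z$ and the record. For an ordinary item $c$, put
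$$
h(c)=\max\{i_k:\ k\le m,\ c\in T_k\},
$$
with $h(c)=0$ if the set is empty.

**Lemma 12.** *The thresholds $h(c)$ are $\mathcal F$-measurable. Given $\mathcal F$, the restriction of $L$ to the ordinary items is a uniform admissible bijection onto the ordinary labels. If $W$ is the fraction of admissible bijections, then $\mathbf E[1/W]\le n^m$.*

*Proof.* Positions $1,\dots,m$ initially hold special items. By induction, each of the first $m$ exchanges involves only special items. Thus the record determines $i_1,\dots,i_m$ and the positions of the special items during these steps. Meanwhile, each ordinary item stays at the position given by its label.

Fix $Z$ and a record of positive conditional probability. A labelling that agrees with the record on the special items produces that record exactly when, for each $k\le m$, the item $c_k$ precedes all other members of $T_k$ at step $k$. For special members of $T_k$, this is already ensured by the record. For an ordinary member $c$, it says that $L(c)>i_k$. These are precisely the admissibility conditions, and the first two claims follow.

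Given $Z$, a record therefore has probability $W\,N!/n!$. Hence
$$
\mathbf E[1/W\mid Z]=\sum_{\text{records}}\frac{N!}{n!},
$$
where the sum is over records of positive probability. Each term is the probability that $L$ agrees with the record on its special items. For records with the same sequence $(c_1,\dots,c_m)$, these events are disjoint. There are at most $n^m$ such sequences, so the sum is at most $n^m$. $\square$

Put $\Lambda=(m+3)\log n$. Let $G$ be the event that there is no tie after step $m$ and that $\log(1/W)\le\Lambda$. By Theorem 2, Lemma 12 and Markov's inequality,
$$
\mathbf P[G]\ge1-4n^{-3}. \tag{5}
$$

Given $Z$ and $c_1,\dots,c_m$, we can continue the elimination up to the next tie without knowing any labels. Therefore $G\in\mathcal F$. On $G$, the bijection $\tau$ sending each item to its final position is also $\mathcal F$-measurable, and
$$
\pi_n=\tau\circ L^{-1}. \tag{6}
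$$

*Proof of Theorem 1.* If $m>n/4$, then $Cp^{-2}\log^3n\ge n$ for a large absolute constant $C$, and any coupling will do. Suppose that $m\le n/4$, and condition on $\mathcal F$.

By Lemmas 12 and 7, we can couple $L$ with a labelling that agrees with $L$ on the special items and is uniform on the ordinary ones. The two differ by $D$ transpositions, where $\mathbf E[e^D\mid\mathcal F]\le W^{-2}$. By Lemma 6, at most $2m$ more transpositions give a labelling $L'$ that is conditionally uniform among all labellings.

Set $\sigma_n=\tau\circ(L')^{-1}$ on $G$. Off $G$, let $\sigma_n$ be an independent uniform permutation. Then $\sigma_n$ is uniform given $\mathcal F$, and hence uniform.

By (6), on $G$ the permutations $\pi_n$ and $\sigma_n$ differ in at most $2D+4m$ places. Markov's inequality gives
$$
\mathbf P[G\cap\{D>3\Lambda\}]\le e^{2\Lambda}e^{-3\Lambda}\le n^{-3}.
$$
With (5), this shows that the number of differences is at most $6\Lambda+4m\le Cp^{-2}\log^3n$, except with probability $5n^{-3}\le n^{-2}$. $\square$

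## 5. Limits for the pivot permutation

*Proof of Theorem 3.* If two permutations differ in $t$ places, their diagrams are within $t/n$ in total variation, and the lengths of their longest increasing subsequences differ by at most $t$. The diagram of a uniform permutation converges to Lebesgue measure, since the number of its points in any rectangle is hypergeometric. So Theorem 1 gives (i). Baik, Deift and Johansson [1] proved the limit in (iii) for uniform permutations, so Theorem 1 gives (iii) as well.

Part (ii) needs a separate argument, since a single transposition can split a long cycle. Our assumption gives $\Lambda=o(n)$. Work on $G$, condition on $\mathcal F$, and put $x=\lceil\sqrt{n\Lambda}\rceil=o(n)$. By Lemma 7, at most $n\Lambda/x\le x$ ordinary items $c$ have $f(c)>x$.

Reveal the labels of these items, and also the items that hold the $x$ smallest ordinary labels. Every unrevealed label is allowed for every unrevealed item. By Lemma 12, the rest of $L$ is therefore uniform.

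Let $E$ be the set of all labels revealed so far, including the special ones. Then $|E|\le2m+2x=o(n)$. By (6), $\pi_n$ is conditionally uniform among permutations with prescribed values on $E$.

Delete the elements of $E$ from the cycles of $\pi_n$, and call the resulting permutation of $[n]\setminus E$ by the name $\hat\pi$. If $g$ permutes $[n]\setminus E$ and fixes $E$, then replacing $\pi_n$ by $\pi_n\circ g$ preserves its conditional law and replaces $\hat\pi$ by $\hat\pi\circ g$. Thus $\hat\pi$ is conditionally uniform, and its normalized cycle lengths have the Poisson–Dirichlet limit [11, Chapter 3]. The ordered cycle lengths of $\pi_n$ and $\hat\pi$ differ by at most $|E|$ in $\ell^1$. This proves (ii). $\square$

*Proof of Proposition 4.* Let $\alpha\le1/2$ be the smallest mass of an atom of the entry law, and put
$$
k_0=\left\lfloor\frac{\log n}{4\log(1/\alpha)}\right\rfloor .
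$$
Call the first $k_0$ entries of a row its pattern. Every possible pattern has probability at least $n^{-1/4}$, so there are at most $n^{1/4}$ of them. By Chernoff's bound, with probability tending to one, each occurs at least $k_0$ times among the first $\lfloor\sqrt n\rfloor$ rows.

On this event we claim that $i_k\le\sqrt n$ for all $k\le k_0$. Assume this for the steps before $k$, so that the first $\lfloor\sqrt n\rfloor$ rows have only been permuted among themselves. Take a row whose reduced entry has largest modulus at step $k$. At most $k-1$ rows with its pattern have been used as pivots, so another such row lies in a position between $k$ and $\sqrt n$. That row has the same reduced entry, which proves the claim.

Hence $\pi_n^{-1}(k)\le\sqrt n$ for all $k\le k_0$. For a uniform $\sigma_n$, with probability at least $1-k_0/\sqrt n$, we have $\sigma_n^{-1}(k)>\sqrt n$ for all $k\le k_0$. When both events hold, the two permutations differ in at least $k_0$ places. $\square$

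## Appendix: Comparison with lazy vectors for arbitrary laws

We prove Lemma 8 and Proposition 9. As explained in Section 1.2, the method is that of [8] and [7].

*Proof of Lemma 8.* Choose $I\subseteq[N]$ such that $(v_j)_{j\in I}$ is a basis of $\mathbb C^r$. Put $\delta_j=X_j-X_j'$ and $p_j=\mathbf P[\delta_j\ne0]\ge p$. If the $\varepsilon_j$ are independent and uniform on $\{0,1\}$, then $(X_j'+\varepsilon_j\delta_j)_j$ has the law of $X$.

*Step 1 (Two-valued coordinates).* Condition on $X$ and $X'$, and put $w_j=\delta_jv_j$. The $w_j$ generate a finitely generated torsion-free abelian group, which we identify with $\mathbb Z^s$. Its rank satisfies
$$
s\ge R:=\#\{j\in I:\delta_j\ne0\}.
$$
For $\theta\in(\mathbb R/\mathbb Z)^s$, write $x_j=\pi\langle\theta,w_j\rangle$. Fourier inversion gives
$$
\sup_z\mathbf P\Big[\sum_j\varepsilon_jw_j=z\Big]\le\int\prod_j|\cos x_j|\,d\theta. \tag{7}
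$$

Let $g(x)=1-\kappa+\kappa\cos4x=1-2\kappa\sin^22x$. Then $7/8\le g\le1$, and
$$
\max(|\cos x|,|\sin x|)\le g(x),\qquad
\frac{|\cos x|+|\sin x|}2\le\frac1{\sqrt2}\le\frac56\,g(x). \tag{8}
$$
For the first inequality, the square of its left side is
$$
\frac{1+|\cos2x|}2\le1-\frac{\sin^22x}4\le\Big(1-\frac{\sin^22x}8\Big)^2.
$$

The $w_j$ generate $\mathbb Z^s$, so some $s$ of them, indexed by a set $J$, form a basis modulo $2$. Shift $\theta$ by a uniform element of $\{0,\frac12\}^s$. This does not change the integral in (7). Each factor $|\cos x_j|$ either stays as it is or becomes $|\sin x_j|$. For $j\in J$, these outcomes are independent and equally likely.

Use the first bound in (8) for $j\notin J$. Then average over the shift and use the second bound for $j\in J$. The right side of (7) is at most
$$
\Big(\frac56\Big)^s\int\prod_jg(x_j)\,d\theta
\le\Big(\frac56\Big)^R\int\prod_{j\notin I}g(x_j)\,d\theta .
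$$
By Fourier inversion again, the last integral is the conditional probability that $\sum_{j\notin I}2\eta_jw_j=0$, or equivalently that $\sum_{j\notin I}\eta_jw_j=0$. Call this probability $Q$.

*Step 2 (Averaging).* The variable $Q$ depends only on $(\delta_j)_{j\notin I}$, so it is independent of $R$. Therefore
$$
\mathbf P\Big[\sum_jX_jv_j=t\Big]\le\mathbf EQ\prod_{j\in I}\Big(1-\frac{p_j}6\Big).
$$
On the other hand, by requiring $Y_j^\kappa=0$ for all $j\in I$, we get
$$
\mathbf P\Big[\sum_jY^\kappa_jv_j=0\Big]\ge\mathbf EQ\prod_{j\in I}\Big(1-\frac{p_j}{16}\Big).
$$
The lemma follows from
$$
\frac{1-p_j/6}{1-p_j/16}\le1-\frac{5p_j}{48}\le e^{-p/10}.\qquad\square
$$

*Proof of Proposition 9.* For a subspace $U$, put $a(U)=\mathbf P[X\in U]$ and $q(U)=\mathbf P[Y\in U]>0$. Suppose that $\dim U=d$. Applying Lemma 8 to the images of the coordinate vectors in $\mathbb C^N/U$ gives
$$
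a(U)\le e^{-pr/10}q(U). \tag{9}
$$

We also use an observation of Odlyzko [9]. On any subspace $U$, some $\dim U$ coordinates determine all the others. Every atom of $Y_j$ has mass at most $1-p/32$. Hence
$$
q(U)\le(1-p/32)^{N-\dim U}\le e^{-pd/64}\qquad\text{if }\dim U\le d/2. \tag{10}
$$

Let $X^1,\dots,X^d$ be independent copies of $X$, and let $V$ be their span. Let $\mathcal R$ be the event that $V$ has dimension $d$ and is rich. Put $h=\lfloor d/2\rfloor$, and let $Y^1,\dots,Y^h$ be independent copies of $Y$, independent also of the $X^j$. Let $\mathcal S$ be the event that $Y^1,\dots,Y^h$ are linearly independent and lie in $V$.

Expose the $Y^l$ one at a time. On $\mathcal R$, inequality (10) gives
$$
\mathbf P[\mathcal S\mid X^1,\dots,X^d]\ge\big(q(V)-e^{-pd/64}\big)^h\ge\big(q(V)/2\big)^h.
$$
Consequently,
$$
\mathbf P[\mathcal R]\le\mathbf E\Big[\mathbf 1_{\mathcal R\cap\mathcal S}\,\big(2/q(V)\big)^h\Big]. \tag{11}
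$$

For $J\subseteq[d]$ with $|J|=d-h$, let $V_J$ be the span of $Y^1,\dots,Y^h$ and $(X^j)_{j\in J}$. On $\mathcal R\cap\mathcal S$, the basis exchange property gives $V=V_J$ for some $J$. In that case the $h$ vectors $X^j$ with $j\notin J$ all lie in $V_J$. For fixed $J$, these vectors are independent of $V_J$. Thus (11) and (9) give
$$
\mathbf P[\mathcal R]\le\sum_J\mathbf E\Big[\mathbf 1\{\dim V_J=d\}\Big(\frac{2a(V_J)}{q(V_J)}\Big)^h\Big]\le2^d\big(2e^{-pr/10}\big)^h.\qquad\square
$$

## References

[1] J. Baik, P. Deift and K. Johansson. On the distribution of the length of the longest increasing subsequence of random permutations. *J. Amer. Math. Soc.* **12** (1999).

[2] J. Bourgain, V. H. Vu and P. M. Wood. On the singularity probability of discrete random matrices. *J. Funct. Anal.* **258** (2010).

[3] K. P. Costello, T. Tao and V. Vu. Random symmetric matrices are almost surely nonsingular. *Duke Math. J.* **135** (2006).

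[4] P. Diaconis, R. Graham and S. P. Holmes. Statistical problems involving permutations with restricted positions. In *State of the Art in Probability and Statistics*, IMS, 2001.

[5] K. Gunawan, J. Peca-Medlin and C. Zhong. Random permutations using GEPP. arXiv:2610.10481, 2026.

[6] H. Huang and K. Tikhomirov. Average-case analysis of the Gaussian elimination with partial pivoting. *Probab. Theory Related Fields* **189** (2024).

[7] Z. Hunter, M. Kwan, L. Sauermann and M. Sawhney. On random matrices with large corank. Preprint, 2025.

[8] J. Kahn, J. Komlós and E. Szemerédi. On the probability that a random ±1-matrix is singular. *J. Amer. Math. Soc.* **8** (1995).

[9] A. M. Odlyzko. On subspaces spanned by random selections of ±1 vectors. *J. Combin. Theory Ser. A* **47** (1988).

[10] J. Peca-Medlin. Distribution of the number of pivots needed using Gaussian elimination with partial pivoting on random matrices. *Ann. Appl. Probab.* **34** (2024).

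[11] J. Pitman. *Combinatorial Stochastic Processes.* Lecture Notes in Math. 1875, Springer, 2006.

[12] M. Rudelson. A large deviation inequality for the rank of a random matrix. *Ann. Probab.* **52** (2024).

[13] L. N. Trefethen and R. S. Schreiber. Average-case stability of Gaussian elimination. *SIAM J. Matrix Anal. Appl.* **11** (1990).
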